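\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{THE}{Theorem}
\newtheorem{COR}{Corollary}
\newtheorem{LEM}{Lemma}
\theoremstyle{definition}
\newtheorem{REM}{Remark}

\def\a{\alpha}
\def\s{\sigma}
\def\lbd{\lambda}
\def\Ga{\Gamma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\n{\mathbf{n}}
\def\bl{\mathbf{l}}
\def\bj{\mathbf{j}}
\def\Un{\mathbf{1}}
\def\i{\mathrm{i}}
\def\Aex{\mathcal{A}_{\rm ex}}
\def\Ame{\mathcal{A}_{\rm me}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Areas of two-sided stable processes]{The areas of a two-sided stable process and their Airy function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint law of the first passage time below zero and of the area swept until that time is computed for every non-monotone strictly stable L\'evy process. The Airy function of the Brownian case is replaced by an entire function whose Taylor coefficients are sums, over integer partitions, of explicit hook-content products. This function is the spectral determinant of the stable generator with a linear potential on the half-line. It also gives the laws of the areas under the normalized excursion and under the meander, and closed formul\ae\ for the spectral sums of $(-\Delta)^{\a/2}+x$.
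\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $L=\{L_t,\,t\ge0\}$ be a real L\'evy process, with law $\P_x$ when it starts from $x$, and set
$$T=\inf\{t>0,\ L_t\le0\},\qquad A_t=\int_0^tL_\tau\,d\tau .$$
For Brownian motion with variance $2$, the law of $(T,A_T)$ is characterized by Lefebvre's formula \cite{Le}
\begin{equation}\label{Lef}
\E_x[e^{-qT-A_T}]=\frac{\Ai(q+x)}{\Ai(q)},\qquad q\ge0,\ x>0.
\end{equation}
The same function governs the area under the Brownian excursion, by results of Darling \cite{Da} and Louchard \cite{Lo}, and the area under the meander, by a result of Tak\'acs \cite{Ta}. These laws and their many occurrences in combinatorics are surveyed in \cite{Ja}.

The purpose of this paper is to find the function which plays this role for a general strictly stable process. We suppose that $L$ has index $\a\in(0,2]$ and positivity parameter $\rho\in(0,1)$, and we put
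$$a=\a(1-\rho),\qquad b=\a\rho,\qquad \nu=\a+1,\qquad \s(z)=\sin(\pi z/\nu).$$
The process is normalized by $\log\E_0[e^{\i\xi L_1}]=-(\i\xi)^a(-\i\xi)^b$. The pair $(a,b)$ ranges over $(0,1]^2$. There are no negative jumps when $a=1$, and no positive jumps when $b=1$.

For $a=1$, the law of $A_T$ was found by Letemplier and Simon \cite{LS1}. They pointed to two questions beyond their method: the joint law with $T$, in their Remark 1, and negative jumps, in their Section 3.3. Each has since been treated in the absence of the other. The marginal law of $A_T$ was obtained for all $(a,b)$ in \cite{LS2}, from the Lamperti transformation and the work of Kuznetsov and Pardo \cite{KP}. For $a=1$, Profeta \cite{Pr} extended the Airy formul\ae, including those for the excursion and the meander, by means of a Wright function.

With jumps of both signs, neither approach applies. The Fourier transform no longer turns the Feynman-Kac equation into an ordinary differential equation, and the Mellin transform leads to a difference equation with two different shifts $\a$ and $\a+1$. To our knowledge, the law of $(T,A_T)$ and the laws of the excursion and meander areas were not known for any stable process with two-sided jumps, not even for the Cauchy process.

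Our answer is a series over partitions $\lbd=(\lbd_1\ge\lbd_2\ge\dots)$. As in \cite{Ma}, we write $|\lbd|=\sum\lbd_i$, and a box $\square=(i,j)$ of the diagram of $\lbd$ has content $c=j-i$ and hook length $h=\lbd_i-j+\lbd'_j-i+1$. Introduce
\begin{equation}\label{R}
R(c)=\frac{\pi\,\nu^{1/\nu}}{\Ga(\frac{a+c}\nu)\,\Ga(\frac{b-c}\nu)}
=\nu^{1/\nu}\,\s(a+c)\,\frac{\Ga(\frac{b+1-c}\nu)}{\Ga(\frac{b-c}\nu)}
\end{equation}
and
\begin{equation}\label{Phi}
\Phi(q)=\sum_\lbd(-q)^{|\lbd|}\,w(\lbd),\qquad w(\lbd)=\prod_{\square\in\lbd}\frac{R(c)}{h\,\s(h)}\cdot
\end{equation}
This series will replace the denominator of \eqref{Lef}. For the numerator, let $S$ be the double sine function with periods $1$ and $\nu$, whose definition is recalled in Section \ref{diff}, and set
$$M(s)=\nu^{-s/\nu}\,\frac{\Ga(\frac\a\nu)\,S(a)\,S(1+s)}{\Ga(\frac{\a+s}\nu)\,S(1)\,S(a+s)},\qquad
\chi_\lbd(s)=\prod_{i\ge1}\frac{\s(s+a+\lbd_i-i)}{\s(s+a-i)},$$
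\begin{equation}\label{Theta}
\Theta(q,s)=\sum_\lbd\sum_{r\ge0}\frac{(-q)^{|\lbd|+r}}{r!}\;w(\lbd)\,M(s-r)\,\frac{\chi_\lbd(s-r)}{\chi_\lbd(0)}\cdot
\end{equation}

These expressions are read as power series in $q$: the finitely many terms of a given degree are added first. Individual terms of \eqref{Theta} may have poles in the range of $s$ considered below, but they cancel in this sum.

We say that the parameters are \emph{generic} if $\a$ is irrational and $a\notin\Z+\a\Z$. This excludes a Lebesgue null set, made of the rational indices and of Doney's classes \cite{Do}. For the remaining parameters, each coefficient is defined as its limit along generic parameters, and the existence of this limit is part of our statements. When $1/\a$ is an integer $k$, one precaution is needed: before taking the limit we multiply all series by $\exp(-dq^{k+1})$, where $d$ is the coefficient of $q^{k+1}$ in $\log\Phi$. This factor has no effect on the zeros of $\Phi$, and it drops out of the formul\ae\ of the Theorem and its corollaries.

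Finally, let $-H$ be the generator on $\LL^2(0,\infty)$ of the semigroup
$$Q_tf(x)=\E_x[e^{-A_t}f(L_t);\ t<T].$$
When $\rho=1/2$, the operator $H$ is $(-\Delta)^{\a/2}+x$ with a Dirichlet condition on $(-\infty,0]$. In all cases it has a compact inverse, and we denote by $\{\mu_j\}$ its eigenvalues, repeated according to algebraic multiplicity.

\begin{THE}
Let $(a,b)\in(0,1]^2$.

{\rm(a)} The series $\Phi$ defines an entire function. Its zeros, counted with multiplicity, are the numbers $-\mu_j$.

{\rm(b)} If $0<\Re s\le1$, the series $\Theta(\cdot,s)$ defines an entire function, and for every $q\ge0$ one has
\begin{equation}\label{Main}
\int_0^\infty\E_x[e^{-qT-A_T}]\,x^{s-1}dx=\Ga(s)\,\frac{\Theta(q,s)}{\Phi(q)}\cdot
\end{equation}
\end{THE}

By Mellin inversion and self-similarity, \eqref{Main} characterizes the law of $(T,A_T)$. Let us see how the known cases are contained in it. For $q=0$ we get
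$$\E_1[A_T^{-s/\nu}]=\frac{\Ga(1+s)}{\Ga(1+s/\nu)}\,M(s),$$
which is the marginal law of \cite{LS1,LS2}. For $a=1$ and $\a$ irrational, one has $R(-1)=0$, so that only partitions with at most one row contribute to \eqref{Phi}. We find the Wright function
\begin{equation}\label{Wright}
\Phi(q)=\Ga\Big(\frac\a\nu\Big)\sum_{N\ge0}\frac{(-\nu^{1/\nu}q)^N}{N!\,\Ga(\frac{\a-N}\nu)},
\end{equation}
which becomes $\Ai(q)/\Ai(0)$ at $\a=2$. In this case only the empty partition contributes to \eqref{Theta}, and \eqref{Main} is the Mellin transform of $\Phi(q+x)/\Phi(q)$. Notice also that changing $L$ into $-L$ amounts to transposing the partitions in \eqref{Phi}, and hence leaves $\Phi$ unchanged.

A first consequence concerns the bivariate Mellin transform, which is the object asked about in \cite{LS1}. It is given by a finite sum whenever the exponent of $T$ is a non-negative integer. We write $[q^N]$ for the coefficient of $q^N$.

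\begin{COR}
For every integer $N\ge0$ and $0<\Re s\le1$,
$$\E_1\big[T^NA_T^{-\frac{s+N\a}\nu}\big]=\frac{(-1)^NN!\,\nu\,\Ga(s)}{\Ga(\frac{s+N\a}\nu)}\;[q^N]\,\frac{\Theta(q,s)}{\Phi(q)}\cdot$$
In particular,
$$\E_1\big[TA_T^{-\frac{s+\a}\nu}\big]=\frac{\nu^{1+1/\nu}\,\Ga(s)\,\s(s)M(s)}{\Ga(\frac{s+\a}\nu)\,\s(s+a-1)}
\left(\frac{\Ga(\frac{s+\a}\nu)}{\Ga(\frac{s+\a-1}\nu)}-\frac{\Ga(\frac{b+1}\nu)}{\Ga(\frac b\nu)}\right).$$
\end{COR}

We next consider the stable analogue of the Airy distribution. Let $\Aex$ be the area between the bridge of $L$ from $0$ to $0$, of unit length, and the level of its infimum. By Chaumont's extension of the Vervaat transformation \cite{Ch}, it has the law of the area under the normalized excursion of $L$. Denote by $p_t$ the density of $L_t$ under $\P_0$, so that $p_1(0)=\Ga(1+1/\a)\sin(\pi\rho)/\pi$. The following extends the formul\ae\ of Darling and Louchard.

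\begin{COR}
For every $t>0$, one has the absolutely convergent expansion
$$\E[e^{-t^{\nu/\a}\Aex}]=\frac{t^{\nu/\a}}{p_1(0)}\sum_je^{-\mu_jt}$$
over the zeros $-\mu_j$ of $\Phi$. Moreover, for every integer $N>1/\a$ and $q\ge0$,
$$p_1(0)\int_0^\infty e^{-qt}\,\E[e^{-t^{\nu/\a}\Aex}]\,t^{N-\nu/\a}\,dt=(-1)^N\frac{d^N}{dq^N}\left(\frac{\Phi'(q)}{\Phi(q)}\right).$$
\end{COR}

For the area $\Ame$ under the meander of unit length, Tak\'acs' formula involves the quotient of $\int_q^\infty\Ai$ by $\Ai(q)$. In general the numerator is another series of the type \eqref{Phi}.

\begin{COR}
Let $\Phi_{\rm me}$ be the series \eqref{Phi} where $R(c)$ is replaced by
$$\nu^{1/\nu}\,\s(b+c)\,\frac{\Ga(\frac{a+2-c}\nu)}{\Ga(\frac{a+1-c}\nu)}\cdot$$
Then $\Phi_{\rm me}$ is entire, and for every $q\ge0$,
$$\int_0^\infty e^{-qt}\,\E[e^{-t^{\nu/\a}\Ame}]\,\frac{t^{\rho-1}}{\Ga(\rho)}\,dt=\nu^{-b/\nu}\,\Ga\Big(\frac{a+1}\nu\Big)\,\frac{\Phi_{\rm me}(q)}{\Phi(q)}\cdot$$
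\end{COR}

Our last corollary evaluates the spectral zeta function of $H$ at the integers, together with a sequence of negative moments of $\Aex$. In the Brownian case, such moments were computed by Flajolet and Louchard \cite{FL}.

\begin{COR}
For every integer $k>1+1/\a$,
$$\sum_j\mu_j^{-k}=\frac{\a\,p_1(0)\,\Ga(\frac{k\a}\nu-1)}{\nu\,(k-1)!}\;\E\big[\Aex^{1-\frac{k\a}\nu}\big]=(-1)^{k-1}k\,[q^k]\log\Phi(q).$$
In particular, for $\a>1$,
$$\sum_j\mu_j^{-2}=\frac{R(0)^2}{\s(1)^2}-\frac{R(0)\,(R(1)+R(-1))}{\s(1)\,\s(2)},$$
and the eigenvalues of $\sqrt{-\Delta}+x$ on the half-line satisfy
$$\sum_j\mu_j^{-3}=\frac1{16\varpi}+\frac\varpi\pi-\varpi^3=0.25389\ldots,\qquad\text{with }\ \varpi=\frac{\Ga(3/4)}{\Ga(1/4)}\cdot$$
\end{COR}

The proof starts from the remark that the potential $q+x$ is a translate of the potential $x$. This provides a large family of formal solutions to the difference equation mentioned above. The probabilistic solution is the one without poles in a certain strip, and partitions appear when these poles are removed. Solving a three-term difference equation order by order in the spectral parameter, under a condition on the poles, is an idea used by Fateev, Lukyanov and Zamolodchikov \cite{FLZ} for 't~Hooft's equation. The double sine function was applied to stable processes on the half-line, without potential, in \cite{KK}. Small denominators similar to $\s(h)$ occur in the series of \cite{HK} for the density of the supremum.

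\section{Proofs}

\subsection{Proof of the Theorem}
A hat refers to the dual process $-L$, for which $a$ and $b$ are exchanged. We write $\langle f,g\rangle=\int_0^\infty fg$, and $xf$ for the function $x\mapsto xf(x)$.

\subsubsection{The semigroup and its potentials}\label{prel}
In this paragraph the parameters are arbitrary, and the constants $C,\delta>0$ can be chosen locally uniformly in $(a,b)$. Put
$$I_t=\inf_{\tau\le t}L_\tau,\qquad B_t=A_t-tI_t\ \ge\ 0.$$
The variable $B_{t+\tau}$ is at least the sum of $B_t$ and of an independent copy of $B_\tau$. Hence $\E_0[e^{-B_t}]\le Ce^{-\delta t}$. The operator $Q_t$ is a contraction of $\LL^2$, its adjoint is $\hat Q_t$ by time reversal, and its kernel is
$$\kappa_t(x,x+z)=p_t(z)\,\E_0[e^{-xt-A_t};\ I_t>-x\mid L_t=z].$$
This kernel vanishes outside $(0,\infty)^2$, and it satisfies the Chapman-Kolmogorov equation at every point by the Markov property of bridges. An integration in $x$ gives
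\begin{equation}\label{theta}
\theta_t(z):=\int\kappa_t(x,x+z)\,dx=t^{-1}p_t(z)\,\E_0[e^{-B_t}\mid L_t=z].
\end{equation}
Since $A_t\ge B_t$ on $\{t<T\}$ and $\kappa_t\le Ct^{-1/\a}$, we obtain
\begin{equation}\label{bounds}
Q_t1\le Ce^{-\delta t},\qquad \|Q_t1\|_1\le Ct^{-1}e^{-\delta t},\qquad \|\kappa_t\|_2^2\le Ct^{-\nu/\a}e^{-\delta t}.
\end{equation}
Thus $Q_t=Q_{t/2}^2$ is of trace class. The formula
$$\theta_t(z)=\iint\kappa_{t/2}(x,y)\,\kappa_{t/2}(y,x+z)\,dx\,dy$$
shows that $\theta_t$ is continuous, that it is bounded by $\|\kappa_{t/2}\|_2^2$, and that
\begin{equation}\label{trQ}
\Tr Q_t=\theta_t(0)=p_1(0)\,t^{-\nu/\a}\,\E[e^{-t^{\nu/\a}\Aex}].
\end{equation}

Let $G=H^{-1}=\int_0^\infty Q_t\,dt$. For $n\ge2$, the norm of $Q_t$ in the Schatten class of order $n$ is at most $\|\kappa_t\|_2^{2/n}$. Therefore $G$ belongs to this class for every integer $n>\nu/\a$, and for such $n$
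\begin{equation}\label{trG}
\Tr G^n=\int_0^\infty\frac{t^{n-1}}{(n-1)!}\,\Tr Q_t\;dt.
\end{equation}
Furthermore, the norms of $Q_t:\LL^1\to\LL^2$ and $Q_t:\LL^2\to\LL^\infty$ are at most $\|p_t\|_2=Ct^{-1/(2\a)}$, and that of $Q_t:\LL^2\to\LL^1$ is at most $\|\hat Q_t1\|_2\le Ct^{-1/2}$. They all decay exponentially, by \eqref{bounds} and the semigroup property. Hence, for $k$ large enough,
\begin{equation}\label{smooth}
G^k:\LL^1\to\LL^2\quad\text{and}\quad G^k:\LL^2\to\LL^1\cap\LL^\infty\quad\text{are bounded.}
\end{equation}

We now recall some classical fluctuation theory, see \cite{GP} and Chapters VI and VIII in \cite{Be}. Let $\n$ be the excursion measure of $L-I$ away from zero and $\zeta$ the lifetime, with the normalization $\n[\zeta>t]=t^{\rho-1}/\Ga(\rho)$. Under $\n$ the canonical process is Markovian, with the transitions of $L$ killed at $T$, and $\n[\,\cdot\mid\zeta>1]$ defines the meander. Let $\Pi$ be the measure on triples $(t,A,X)$ given by
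$$\Pi[f(t,A,X)]=\n\Big[\int_0^\zeta f(t,A_t,L_t)\,dt\Big].$$
At an independent exponential time with rate $q$, the post-infimum path and the reversed pre-infimum path are independent. Their durations, areas and terminal values have the respective laws $q^\rho e^{-qt}\,\Pi$ and $q^{1-\rho}e^{-qt}\,\hat\Pi$. Consequently, for $f\ge0$,
\begin{equation}\label{split}
\int_0^\infty\E_0[f(t,B_t,-I_t,L_t-I_t)]\,dt=(\hat\Pi\otimes\Pi)\big[f(\hat t+t,\hat A+A,\hat X,X)\big].
\end{equation}
With our normalization, the Wiener-Hopf factor $\Pi[e^{-t-yX}]$ is equivalent to $y^{-b}$ as $y\to\infty$, see \cite{Ku}. By scaling we get $\Pi[e^{-yX}]=y^{-b}$, so that the densities of $X$ under $\hat\Pi$ and $\Pi$ are respectively
$$v(x)=\frac{x^{a-1}}{\Ga(a)}\qquad\text{and}\qquad\hat v(x)=\frac{x^{b-1}}{\Ga(b)}\cdot$$
By \eqref{split}, the potential operator $Uf(x)=\E_x[\int_0^Tf(L_t)\,dt]$ reads
$$Uf(x)=\int_0^xv(x-y)\int_0^\infty\hat v(z)f(y+z)\,dz\,dy.$$
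Two Beta integrals then give, with absolute convergence,
\begin{equation}\label{U}
U(x^{-s-\a})=\frac{\Ga(s)}{\Ga(s+\a)}\,\frac{\sin\pi s}{\sin\pi(s+a)}\;x^{-s},\qquad -a<\Re s<1-a.
\end{equation}
The identity $1-e^{-A_t}=\int_0^tL_\tau e^{-A_\tau}d\tau$ and the Markov property imply
\begin{equation}\label{res}
Uf=Gf+G(x\,Uf),\qquad f\ge0.
\end{equation}

We shall compute the iterates under $G$ of the two functions
$$u=1-G(x)\qquad\text{and}\qquad\phi=v-G(xv).$$
Their meaning is that, for $N\ge0$ and $f\ge0$,
\begin{equation}\label{iter}
G^Nu(x)=\E_x\Big[\frac{T^N}{N!}\,e^{-A_T}\Big],\qquad
\langle G^N\phi,f\rangle=\hat\Pi\Big[\frac{t^N}{N!}\,e^{-A}f(X)\Big].
\end{equation}
Indeed, the first formula for $N=0$ follows from the identity preceding \eqref{res}. For the second, we write $1-e^{-A_t}=\int_0^tL_\tau e^{-(A_t-A_\tau)}d\tau$ and get
$$\hat\Pi[(1-e^{-A})f(X)]=\langle xv,\hat Gf\rangle=\langle G(xv),f\rangle .$$
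The case $N\ge1$ follows from the Markov property and $G^N=\int_0^\infty\frac{t^{N-1}}{(N-1)!}Q_t\,dt$.

\subsubsection{A difference equation}\label{diff}
From now on and until Section \ref{end}, the parameters are generic. Then $a,b<1$, and the dual parameters are generic too.

The double sine function is defined for $0<\Re z<1+\nu$ by
$$\log S(z)=\int_0^\infty\left(\frac{\sinh((2z-1-\nu)t)}{\sinh (t)\,\sinh(\nu t)}-\frac{2z-1-\nu}{\nu t}\right)\frac{dt}{2t}\cdot$$
We use the following standard properties, see e.g. \cite{KK}. The function $S$ extends meromorphically to the plane, and
\begin{equation}\label{S}
S(z+1)=\frac{S(z)}{2\s(z)},\qquad S(z+\nu)=\frac{S(z)}{2\sin\pi z},\qquad S(z)\,S(1+\nu-z)=1.
\end{equation}
Its zeros are the points $-j-k\nu$ with integers $j,k\ge0$, and its poles are the points $j+k\nu$ with $j,k\ge1$. They are simple because $\nu$ is irrational. Last, $S(z)/S(z+a)=O(e^{\pi a|\Im z|/\nu})$ as $|\Im z|\to\infty$ in any vertical strip.

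Set $F(s)=\s(s)M(s)$. This is a constant multiple of
$$\frac{\nu^{-s/\nu}\,S(s)}{\Ga(\frac{s+\a}\nu)\,S(s+a)},$$
so that \eqref{S} and the complement formula yield
\begin{equation}\label{F}
F(s+\nu)=\frac{\sin\pi(s+a)}{(s+\a)\sin\pi s}\,F(s),\qquad F(s)=-\frac{R(-a-s)}{\s(s+a)}\,F(s+1).
\end{equation}
Consider the following equation, for a formal power series in $q$ whose coefficients are meromorphic in $s$:
\begin{equation}\label{DE}
m(s)=-\frac{\sin\pi s}{\sin\pi(s+a)}\,\big((s+\a)\,m(s+\nu)+q\,m(s+\a)\big).
\end{equation}
Put $\eta_r=(-q)^r/r!$ for $r\ge0$, and $\eta_r=0$ for $r<0$. If $Y=FP$ with $P(s+\nu)=-P(s)$, then $Y$ solves \eqref{DE} for $q=0$, by the first formula in \eqref{F}. The ratio of sines has period one, whence
$$Y(s-r)=-\frac{\sin\pi s}{\sin\pi(s+a)}\,\big((s+\a)\,Y(s+\nu-r)-r\,Y(s+\a-(r-1))\big).$$
Since $r\eta_r=-q\eta_{r-1}$, the series $\sum_r\eta_rY(s-r)$ solves \eqref{DE}.

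We apply this to the functions
$$Y_\lbd(s)=w(\lbd)\,\frac{F(s)\,\chi_\lbd(s)}{\s(s)\,\chi_\lbd(0)},\qquad
\tilde Y_\lbd(s)=\frac{\sin\pi a}{\nu F(1-a)}\;\tilde w(\lbd)\,\frac{F(s)\,\chi_\lbd(s-1)}{\s(s+a-1)},$$
where $\tilde w(\lbd)=\prod_{\square\in\lbd}R(c-1)/(h\,\s(h))$. It follows that
$$\Theta(q,s)=\sum_{\lbd,r}(-q)^{|\lbd|}\eta_r\,Y_\lbd(s-r)\quad\text{and}\quad
\tilde\Theta(q,s):=\sum_{\lbd,r}(-q)^{|\lbd|}\eta_r\,\tilde Y_\lbd(s-r)$$
solve \eqref{DE}. So do the quotients, whose coefficients we denote by
$$\frac{\Theta(q,s)}{\Phi(q)}=\sum_{N\ge0}m_N(s)\,q^N,\qquad \frac{\tilde\Theta(q,s)}{\Phi(q)}=\sum_{N\ge0}\tilde m_N(s)\,q^N.$$

\subsubsection{Cancellation of the poles}
The next lemma is the heart of the proof. Residues are taken coefficientwise.

\begin{LEM}\label{L1}
At $s=k-a$ with $k\in\Z$, the series $\Theta$ and $\tilde\Theta$ have at most simple poles. The residue of $\Theta$ vanishes for every $k\ge1$, and
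$$\Res_{s=k-a}\tilde\Theta(q,s)=\frac{\sin\pi a}\pi\times
\begin{cases}0&\text{if }k\ge2,\\ \Phi(q)&\text{if }k=1,\\ -\Phi'(q)&\text{if }k=0.\end{cases}$$
\end{LEM}

\begin{proof}
Fix an integer $K\ge\max(k,2)$. It suffices to prove the identities modulo $q^K$, and partitions with $K$ rows or more may then be kept or discarded at will. By \eqref{S},
\begin{equation}\label{FK}
F_K(s):=\frac{F(s)}{\prod_{i=1}^K\s(s+a-i)}=\text{const}\times\frac{\nu^{-s/\nu}\,S(s)}{\Ga(\frac{s+\a}\nu)\,S(s+a-K)}\cdot
\end{equation}
For $l\in\Z$, this function has at most a simple pole at $s=-a-l$. Call $\omega(l)$ its residue there. We have $\omega(l)=0$ for $l<-K$ and $\omega(-K)\ne0$. The second formula in \eqref{F} becomes $\s(s+a-K)F_K(s)=-R(-a-s)F_K(s+1)$, which gives
\begin{equation}\label{omega}
\omega(l)=\frac{R(l)}{\s(K+l)}\,\omega(l-1)\ne0,\qquad l>-K.
\end{equation}
For integer sequences $\bl=(l_1,\dots,l_n)$ and $\bj=(j_1,\dots,j_n)$, set
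$$W(\bl)=\prod_{i<i'}\s(l_i-l_{i'})\prod_i\omega(l_i),\qquad D(\bl;\bj)=\det\big(\eta_{l_i+j_{i'}}\big)_{1\le i,i'\le n}.$$
The function $W$ is antisymmetric. For a partition with at most $n$ rows, the hook formula and the hook-content formula state that
$$\det(\eta_{\lbd_i-i+j})_{i,j\le n}=\frac{(-q)^{|\lbd|}}{\prod_\square h},\qquad
\prod_{i<j\le n}\frac{\s(\lbd_i-\lbd_j+j-i)}{\s(j-i)}=\prod_{\square\in\lbd}\frac{\s(n+c)}{\s(h)},$$
see the Examples of Sections I.1 and I.3 in \cite{Ma}. We combine them with \eqref{omega}, for $n=K$ and $n=K-1$ respectively, and obtain
\begin{align}
(-q)^{|\lbd|}w(\lbd)&=\frac{W(\bl)\,D(\bl;1,\dots,K)}{W(-1,\dots,-K)}, &\bl&=(\lbd_i-i)_{i\le K},\label{w1}\\
(-q)^{|\lbd|}\tilde w(\lbd)&=\frac{W(\bl)\,D(\bl;2,\dots,K)}{W(-2,\dots,-K)}, &\bl&=(\lbd_i-i-1)_{i\le K-1}.\label{w2}
\end{align}
In both cases, $\bl$ runs over all strictly decreasing sequences of the given length in $\{-K,-K+1,\dots\}$. All sums over sequences below have this range, and they contain finitely many terms of each degree in $q$. If $V$ is antisymmetric in $n+1$ variables, an expansion of the determinant along its first column shows that
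\begin{equation}\label{Lap}
\sum_{l\ge-K}\ \sum_{\bl=(l_1>\dots>l_n)}\eta_{l+k}\,V(l,\bl)\,D(\bl;\bj)=\sum_{\bl'=(l_0>\dots>l_n)}V(\bl')\,D(\bl';k,\bj).
\end{equation}

Consider first $\Theta$. With $\bl$ as in \eqref{w1},
\begin{equation}\label{Y1}
Y_\lbd(s)=w(\lbd)\,\frac{F_K(s)}{\s(s)}\,\prod_{i=1}^K\frac{\s(s+a+l_i)\,\s(a-i)}{\s(a+l_i)}\cdot
\end{equation}
Up to a factor independent of $(l,\lbd,q)$, the residue of $(-q)^{|\lbd|}Y_\lbd$ at $-a-l$ is therefore $V(l,\bl)\,D(\bl;1,\dots,K)$, where
$$V(l_0,\dots,l_K)=\frac{W(l_0,\dots,l_K)}{\prod_{i=0}^K\s(a+l_i)}$$
is antisymmetric. This residue enters that of $\Theta$ at $k-a$ through the term $r=l+k$. The latter residue is thus proportional to \eqref{Lap} with $\bj=(1,\dots,K)$. For $1\le k\le K$ it vanishes, because two columns of $D(\bl';k,\bj)$ coincide.

Consider next $\tilde\Theta$. With $\bl$ as in \eqref{w2},
\begin{equation}\label{Y2}
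\tilde Y_\lbd(s)=\frac{\sin\pi a}{\nu F(1-a)}\;\tilde w(\lbd)\,F_K(s)\prod_{i=1}^{K-1}\s(s+a+l_i).
\end{equation}
The same reasoning with $V=W$ shows that, modulo $q^K$,
$$\Res_{s=k-a}\tilde\Theta(q,s)=C_K\sum_{\bl=(l_1>\dots>l_K)}\frac{W(\bl)\,D(\bl;k,2,\dots,K)}{W(-1,\dots,-K)},$$
where $C_K$ depends neither on $k$ nor on $q$. The sum vanishes for $2\le k\le K$, and it equals $\Phi(q)$ for $k=1$ by \eqref{w1}. Since $\partial_q\eta_r=-\eta_{r-1}$, differentiating column by column gives
$$\partial_qD(\bl;1,2,\dots,K)=-D(\bl;0,2,\dots,K),$$
so that the sum equals $-\Phi'(q)$ for $k=0$. Finally, taking $k=1$ and $q=0$ shows that $C_K$ is the residue of $\tilde Y_\emptyset$ at $1-a$, which is $\sin(\pi a)/\pi$.
\end{proof}

\subsubsection{Identification of the Mellin transforms}
Put $\gamma_N=\max(-a,1-a-N\a)$.

\begin{LEM}\label{L2}
For every $N\ge0$,
\begin{align*}
\int_0^\infty x^{s-1}G^Nu(x)\,dx&=(-1)^N\,\Ga(s)\,m_N(s), &&0<\Re s<\nu,\\
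\int_0^\infty x^{s-1}G^N\phi(x)\,dx&=(-1)^N\,\Ga(s)\,\tilde m_N(s), &&\gamma_N<\Re s<\nu+1.
\end{align*}
Moreover, $x^\gamma G^N\phi(x)$ is bounded on $(0,\infty)$ for every $\gamma\in(\gamma_N,\nu+1)$.
\end{LEM}

\begin{proof}
We first locate the poles. Let $s_{j,k}=j-a-k\a$ for $j\in\Z$ and $k\ge0$. By \eqref{FK}, \eqref{Y1} and \eqref{Y2}, the poles of $Y_\lbd$ other than the $s_{j,k}$ lie in $[\nu,\infty)$, and those of $\tilde Y_\lbd$ lie in $[\nu+1,\infty)$. These properties are preserved by the shifts $s\mapsto s-r$ with $r\ge0$, and so they hold for $m_N$ and $\tilde m_N$ respectively. Since $F_K$ vanishes at $0,-1,-2,\dots$ and $Y_\lbd(0)=w(\lbd)$, we also have $\Theta(q,0)=\Phi(q)$ and $\tilde\Theta(q,0)=0$.

If $k\ge1$, the ratio of sines in \eqref{DE} is finite at $s_{j,k}$. A pole of $m_N$ at this point hence requires a pole of $m_N$ at $s_{j+1,k-1}$ or a pole of $m_{N-1}$ at $s_{j,k-1}$. The same is true of $\tilde m_N$. We argue by induction on $k$, the case $k=0$ being Lemma \ref{L1}. We find that $m_N$ is regular at $s_{j,k}$ if $j\ge1$, and that $\tilde m_N$ is regular there if $j\ge2$, or if $j=1$ and $k\ne N$. As $s_{j,k}\le-a$ for $j\le0$, we have proved the following.
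\begin{itemize}
\item In the strip $-a<\Re s<\nu$, the function $\Ga(s)m_N(s)$ is holomorphic if $N\ge1$. If $N=0$, its only pole is a simple pole at $0$, with residue $1$.
\item In the strip $-a<\Re s<\nu+1$, the only possible pole of $\Ga(s)\tilde m_N(s)$ is $1-a-N\a$. If $N=0$, it is simple, with residue $1/\Ga(a)$.
\end{itemize}
By Stirling's formula and the estimate on $S$, all these functions are bounded, far from the real axis in any vertical strip, by a power of $|s|$ times
$$\exp\big(-\pi(1-a+\a/2)\,|\Im s|/\nu\big).$$
This justifies the inversions and shifts of contour below.

We treat the two families at once. Let $(f_N,s_0,e)$ stand either for $(m_N,0,1)$ or for $(\tilde m_N,1-a,v)$, and define
$$g_N(x)=\frac1{2\pi\i}\int_{\Re s=1}\Ga(s)f_N(s)\,x^{-s}\,ds,\qquad f_{-1}=g_{-1}=0.$$
Choose $\gamma$ with $\max(-a,s_0-\a)<\gamma<s_0$. Moving the contour to $\Re s=\gamma$ gives
$$g_N(x)-\Un_{\{N=0\}}\,e(x)=\frac1{2\pi\i}\int_{\Re s=\gamma}\Ga(s)f_N(s)\,x^{-s}\,ds.$$
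On the other hand, no pole is met when the contour is moved to $\Re s=\gamma+\nu$ or to $\Re s=\gamma+\a$. Hence $x|g_N|+|g_{N-1}|\le Cx^{-\gamma-\a}$, and $\psi=xg_N+g_{N-1}$ is given by
$$\psi(x)=\frac1{2\pi\i}\int_{\Re s=\gamma}\Ga(s+\a)\big((s+\a)f_N(s+\nu)+f_{N-1}(s+\a)\big)\,x^{-s-\a}\,ds.$$
Since $-a<\gamma<1-a$, we may apply $U$ under the integral. By \eqref{U} and \eqref{DE},
$$U\psi=\Un_{\{N=0\}}\,e-g_N.$$
Now insert this in \eqref{res}. All terms converge absolutely because $U(x^{-\gamma-\a})$ is finite, and we get
$$\Un_{\{N=0\}}\,e-g_N=G(xg_N+g_{N-1})+G\big(\Un_{\{N=0\}}\,xe-xg_N\big).$$
This means that $g_0=e-G(xe)$ and $g_N=-Gg_{N-1}$ for $N\ge1$. Thus $g_N$ equals $(-G)^Nu$ in the first case and $(-G)^N\phi$ in the second. The lemma follows by Mellin inversion.
\end{proof}

\subsubsection{The traces}

\begin{LEM}\label{L3}
For every integer $N>1/\a$,
$$(-1)^N\,[q^N]\,\frac{\Phi'(q)}{\Phi(q)}=\langle G^{N-1}\phi,\hat\phi\rangle=\Tr G^{N+1}.$$
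\end{LEM}

\begin{proof}
The condition $N\a>1$ gives $b>\gamma_{N-1}$, so that Lemma \ref{L2} applies to $\tilde m_{N-1}(b)$. It applies to $\tilde m_N(b+1)$ as well. Take the residue at $s=-a$ in the equation \eqref{DE} for $\tilde\Theta/\Phi$. By Lemma \ref{L1},
$$-[q^N]\,\frac{\Phi'(q)}{\Phi(q)}=b\,\tilde m_N(b+1)+\tilde m_{N-1}(b)
=(-1)^{N-1}\big(\langle G^{N-1}\phi,\hat v\rangle-\langle G^N\phi,x\hat v\rangle\big).$$
Since $\hat\phi=\hat v-\hat G(x\hat v)$, this proves the first equality.

For the second one, we apply \eqref{split} to the product of $t^{N-1}e^{-B_t}/(N-1)!$ by a test function of $L_t$, and expand $(\hat t+t)^{N-1}$. In view of \eqref{theta} and \eqref{iter}, we obtain for almost every $z$
\begin{equation}\label{corr}
\int_0^\infty\frac{t^N}{(N-1)!}\,\theta_t(z)\,dt=\sum_{i+j=N-1}\int G^i\phi(x)\,\hat G^j\hat\phi(x+z)\,dx,
\end{equation}
where functions are extended by zero to the negative half-line.

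The left-hand side is continuous in $z$, by \eqref{bounds} and dominated convergence. On the right-hand side, the condition $N\a>1$ allows us to choose, for each $(i,j)$, a number $p\in(1,\infty)$ such that
$$1-a-i\a<1/p<b+j\a.$$
The last assertion of Lemma \ref{L2} then shows that $G^i\phi\in\LL^p$ and $\hat G^j\hat\phi\in\LL^{p/(p-1)}$. Hence the right-hand side is continuous too, and \eqref{corr} holds at $z=0$. There, the left-hand side is $N\Tr G^{N+1}$ by \eqref{trQ} and \eqref{trG}, and each of the $N$ terms on the right equals $\langle G^{N-1}\phi,\hat\phi\rangle$.
\end{proof}

\subsubsection{End of the proof}\label{end}
Let $n>1+1/\a$ be an integer. We recall from Chapter 9 in \cite{Si} that the regularized determinant $\det_n(1+qG)$ is entire, that its zeros are the $-\mu_j$ with their algebraic multiplicities, and that near the origin
$$\log{\det}_n(1+qG)=\sum_{k\ge n}\frac{(-1)^{k-1}}k\,q^k\,\Tr G^k.$$
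Lemma \ref{L3} therefore states that, as power series,
\begin{equation}\label{det}
\Phi(q)=\exp\Big(\sum_{k=1}^{n-1}d_kq^k\Big)\,{\det}_n(1+qG),\qquad d_k=[q^k]\log\Phi(q).
\end{equation}
This proves (a) for generic parameters.

To reach the other parameters, we use some standard continuity properties. The law of $L$ on the Skorokhod space depends continuously on $(a,b)$, and so does $p_t$ for the uniform norm. The same holds for the law of the bridge, because its restriction to $[0,3/4]$ has density $p_{1/4}(-L_{3/4})/p_1(0)$, and the interval $[1/4,1]$ is handled by time reversal. Since $0$ is regular for both half-lines, $T$ and the time of the infimum over a given interval are almost surely continuous functionals of the path. Thus the laws of $(T,A_T)$ and $\Aex$, and the measures $e^{-qt}\,\Pi$ for $q>0$, are weakly continuous in $(a,b)$. By \eqref{bounds}--\eqref{trG} and dominated convergence, $\Tr G^k$ is continuous on the set of parameters where $k>1+1/\a$.

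Now let generic parameters converge to an arbitrary pair with index $\a_0$, and take $n=\lfloor1/\a_0\rfloor+2$. For $k\ge n$, the coefficient $d_k=(-1)^{k-1}\Tr G^k/k$ converges by the above. For $k<n$, it is a polynomial in the $R(c)$ and the $1/\s(h)$ with $h\le k$. Since $|\s(h)|=|\sin(\pi h\a/\nu)|$, it converges as soon as $k<1+1/\a_0$. The only coefficient left is $d_{1+1/\a_0}$ when $1/\a_0$ is an integer, and our convention replaces it by zero. Hence $\Phi$ is well defined and \eqref{det} holds for all parameters. This proves (a).

We turn to (b). Fix $s$ with $0<\Re s\le1$, and let $J(q)$ be the left-hand side of \eqref{Main}. Choose $\gamma\in(1,\nu)$. The function $u$ is non-increasing by scaling, so that Lemma \ref{L2} gives
$$u(x)\le\Ga(\gamma+1)\,M(\gamma)\,x^{-\gamma}.$$
This holds for generic parameters, and then for all parameters by continuity. Moreover, for $\varepsilon<\delta$,
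$$\E_x[e^{\varepsilon T-A_T}]\le1+\varepsilon\int_0^\infty e^{\varepsilon t}\,Q_t1(x)\,dt\le C.$$
By H\"older's inequality, there exist $\varepsilon'>0$ and $\gamma'>1$ such that
$$\E_x[e^{\varepsilon'T-A_T}]\le C\min(1,x^{-\gamma'}),$$
locally uniformly in the parameters. So $J$ is holomorphic and bounded on $\{\Re q>-\varepsilon'\}$, and it depends continuously on $(a,b)$ for $q>0$. By Vitali's theorem its Taylor coefficients at zero are continuous in $(a,b)$. By \eqref{iter}, they are equal to $(-1)^N\ell(G^Nu)$, where $\ell(f)=\int_0^\infty x^{s-1}f(x)\,dx$.

For generic parameters, Lemma \ref{L2} gives the identity of power series
$$\Ga(s)\,\Theta(q,s)=\Phi(q)\,J(q).$$
Passing to the limit, we see that $\Theta$ is well defined and that this identity holds for all parameters. It remains to check that $\Phi J$ extends to an entire function. The form $\ell$ is bounded on $\LL^1\cap\LL^\infty$, and $u\in\LL^1$. With $k$ as in \eqref{smooth}, we have for small $q$
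$$J(q)=\sum_{N<2k}(-q)^N\ell(G^Nu)+q^{2k}\,\ell\big(G^k(1+qG)^{-1}G^ku\big).$$
The resolvent $(1+qG)^{-1}$ on $\LL^2$ is meromorphic in $q$, and the order of each pole is at most the algebraic multiplicity of the corresponding eigenvalue. By (a), its product with $\Phi$ is entire. Hence $\Theta(\cdot,s)$ is entire, and \eqref{Main} holds for all $q\ge0$ by analytic continuation. \qed

\begin{REM}
The cancellation of the small denominators $\s(h)$ at rational $\a$ is not visible on \eqref{Phi}, and we have deduced it from \eqref{det}. For example, let $a=b\to1$. The weights of the partitions $(3)$ and $(1,1,1)$ are of the form $0/0$ and tend to $-1/12$ each, while that of $(2,1)$ tends to $0$. This produces the term $q^3/6$ of $\Ai(q)/\Ai(0)$. We make no claim on the absolute convergence of \eqref{Phi} before its terms are grouped by degree.
\end{REM}

\subsection{Proof of Corollary 1}
Under $\P_x$, the pair $(T,A_T)$ has the law of $(x^\a T,x^\nu A_T)$ under $\P_1$. By Fubini's theorem,
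$$\int_0^\infty\E_x[T^Ne^{-A_T}]\,x^{s-1}dx=\frac1\nu\,\Ga\Big(\frac{s+N\a}\nu\Big)\,\E_1\big[T^NA_T^{-\frac{s+N\a}\nu}\big],$$
and the first formula follows on comparing Taylor coefficients in \eqref{Main}. For $N=1$, we have
$$-m_1(s)=M(s-1)+\frac{R(0)}{\s(1)}\,M(s)\left(\frac{\s(s+a)\,\s(a-1)}{\s(s+a-1)\,\s(a)}-1\right).$$
The last bracket equals $-\s(s)\s(1)/(\s(s+a-1)\s(a))$. Using the second formula in \eqref{F} for $M(s-1)$, we get
$$-m_1(s)=\frac{F(s)}{\s(s+a-1)}\left(\frac{R(1-a-s)}{\s(1-s)}-\frac{R(0)}{\s(a)}\right),$$
and we conclude by \eqref{R}. \qed

\subsection{Proof of Corollary 2}
The generalized eigenspace of $Q_t$ for a non-zero eigenvalue is finite-dimensional and invariant under the semigroup. The non-zero eigenvalues of $Q_t$ are hence the $e^{-\mu_jt}$, multiplicities included. The first formula now follows from \eqref{trQ} and Lidskii's theorem.

By \eqref{trQ} again, the left-hand side of the second formula is $\int_0^\infty t^Ne^{-qt}\Tr Q_t\,dt$. This function is holomorphic in a neighbourhood of $\{\Re q\ge0\}$, and by \eqref{trG} its $j$-th derivative at zero is $(-1)^j(N+j)!\,\Tr G^{N+j+1}$. The right-hand side is meromorphic, and it has the same derivatives at zero by \eqref{det}. \qed

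\subsection{Proof of Corollary 3}
We first show that for $\Re s=1$ the series $\tilde\Theta(\cdot,s)$ is entire, and that
\begin{equation}\label{ent}
\hat\Pi[e^{-qt-A}X^{s-1}]=\Ga(s)\,\frac{\tilde\Theta(q,s)}{\Phi(q)},\qquad q\ge0.
\end{equation}
The Markov property at time $t/2$ and \eqref{bounds} give $\hat\n[e^{-A_t};\,t<\zeta]\le Ct^{-\rho}e^{-\delta t/2}$. Hence $\phi\in\LL^1$, and the left-hand side of \eqref{ent} is holomorphic and bounded on $\{\Re q>-\delta/4\}$, locally uniformly in the parameters. It is continuous in $(a,b)$ for $q>0$, and its Taylor coefficients are $(-1)^N\ell(G^N\phi)$ by \eqref{iter}. The argument for part (b) of the Theorem then applies word for word, with $\phi$ in place of $u$, and proves the claim.

Now take $s=1$ and generic parameters. Since $\tilde Y_\lbd$ vanishes at $0,-1,-2,\dots$, only the terms $r=0$ remain:
$$\tilde\Theta(q,1)=\frac{\sin(\pi a)\,F(1)}{\nu\,\s(a)\,F(1-a)}\,\sum_\lbd(-q)^{|\lbd|}\,\tilde w(\lbd)\,\chi_\lbd(0).$$
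Telescoping along the rows gives $\chi_\lbd(0)=\prod_\square\s(a+c)/\s(a+c-1)$. By \eqref{R}, the sum is therefore the series $\hat\Phi_{\rm me}$ of the dual process. Next, \eqref{S} implies $S(1+z)S(1-z)=\sin(\pi z)/\s(z)$, and in particular $S(1)^2=\nu$. Thus
$$\frac{F(1)}{F(1-a)}=\nu^{-a/\nu}\,\Ga\Big(\frac{b+1}\nu\Big)\,\frac{S(1)^2}{S(1+a)S(1-a)}=\nu^{-a/\nu}\,\Ga\Big(\frac{b+1}\nu\Big)\,\frac{\nu\,\s(a)}{\sin\pi a}\cdot$$
We have obtained $\tilde\Theta(q,1)=\nu^{-a/\nu}\,\Ga(\frac{b+1}\nu)\,\hat\Phi_{\rm me}(q)$, and this extends to all parameters by continuity. It remains to apply \eqref{ent} to $-L$, recalling that $\hat\Phi=\Phi$. Indeed, by scaling, $\Pi[e^{-qt-A}]$ is the integral in the statement. \qed

\subsection{Proof of Corollary 4}
The three quantities in the first formula are all equal to $\Tr G^k$: the first by Lidskii's theorem, the second by \eqref{trQ} and \eqref{trG}, and the third by \eqref{det}. The case $k=2$ is read on the partitions of $1$ and $2$.

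Suppose now that $\rho=1/2$ and that $\a$ is irrational and close to $1$. Write $R_c=R(c)=R(-c)$ and $\s_h=\s(h)$. The partitions of size at most $3$ give
$$\Tr G^3=-\frac{R_0^3}{\s_1^3}-\frac{R_0R_1^2}{\s_1^2\,\s_3}+\frac{R_0^2R_1}{\s_1^2\,\s_2}\left(3-\frac{R_2\,\s_1}{R_0\,\s_3}\right).$$
Set $1/\nu=1/2+\varepsilon$ and let $\varepsilon\to0$. Then $R_0\to\varpi$ and $R_1\to-1/(4\varpi)$, whereas $\s_1=1+O(\varepsilon^2)$, $\s_2\sim-2\pi\varepsilon$ and $\s_3=-1+O(\varepsilon^2)$. Moreover,
$$\frac{R_2}{R_0}=\frac{\Ga(\frac14-\frac\varepsilon2)^2}{\Ga(\frac54+\frac{3\varepsilon}2)\,\Ga(-\frac34-\frac{5\varepsilon}2)}=-\frac{3+10\varepsilon}{1+6\varepsilon}+O(\varepsilon^2)=-3+8\varepsilon+O(\varepsilon^2).$$
The three terms of $\Tr G^3$ hence converge to $-\varpi^3$, $1/(16\varpi)$ and $\varpi/\pi$ respectively. We conclude by the continuity of $\Tr G^3$ in the parameters. \qed

\section{Final remarks}

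\subsection{On the position at the passage time}
Let $\phi_q$ be the density of the measure $\hat\Pi[e^{-qt-A};\,X\in dx]$, whose Mellin transform is \eqref{ent}. On a path with infimum $y$ one has $qt+A_t=(q+y)t+B_t$. By \eqref{split}, the kernel of $(q+H)^{-1}$ is therefore
$$G_q(x,z)=\int_0^{x\wedge z}\phi_{q+y}(x-y)\,\hat\phi_{q+y}(z-y)\,dy.$$
When $a<1$, the process enters $(-\infty,0]$ by a jump. If $\pi_L$ denotes its L\'evy density, the compensation formula gives
$$\E_x[e^{-qT-A_T};\ L_{T-}\in dz,\ L_T\in dz']=G_q(x,z)\,\pi_L(z'-z)\,dz\,dz',\qquad z'<0<z.$$
The law of the quadruple $(T,A_T,L_{T-},L_T)$ is thus determined by our series as well.

\subsection{On the structure of $\Phi$}
The following observation is not needed in the proofs, but it explains the shape of \eqref{Phi}. Let $\a$ be irrational, and give formally to $a$ a positive integer value, with $b=\a-a$. Then $R(-a)=0$, and only partitions with at most $a$ rows contribute. By the Cauchy-Binet and hook-content formul\ae, $\Phi$ is then proportional to the Wronskian of $a$ copies of \eqref{Wright}, whose arguments are rotated by the angles $\pi(a+1-2j)/\nu$ for $j=1,\dots,a$. Wronskians of rotated solutions are the usual spectral determinants of higher order differential operators, see \cite{DDT}. One may hence view $\Phi$ as a Wronskian of fractional size $\a(1-\rho)$.

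In the language of integrable systems, \eqref{Phi} is a specialization of a tau function of hypergeometric type in the sense of Orlov and Scherbin \cite{OS}. The antisymmetrization in Lemma \ref{L1} is the one behind Heine's formula for orthogonal polynomials, and behind Sato's formula for the Baker function, see \cite{SW}.

\subsection{Other homogeneous functionals}
The marginal law of $\int_0^TL_t^\beta\,dt$ is known for every $\beta$, see \cite{LS2}. Our argument uses two symmetries of the potential $x$. It is homogeneous, which solves the case $q=0$, and it changes by a constant under translations, which propagates the solution to all $q$. The second symmetry is lost for $\beta\notin\{0,1\}$, and we do not know whether the joint law with $T$ has a comparable expression in that case.

\end{document}
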